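# Drive-induced entanglement transition of monitored free fermions in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study charge-conserving free fermions in one dimension with a periodic short-range drive and monitoring of on-site densities. For uniform monitoring, field theory predicts that driving leaves the area law intact. We prove that a transition does occur if even and odd sites are read out in turn, or if one leg of a driven ladder is monitored at a constant rate. For an explicit family of drives labeled by $m=2,6,18,\dots$, the steady-state entropy of a block of length $\ell$ is at most of order $\ln^2\ell$ for pulse areas $\theta<\pi/4$, and at least of order $\ell^{1-1/m}$ for all $\theta\ge\pi/4$. The threshold is exact at every nonzero monitoring strength. For the chain, we also establish the area law at small $\theta$. The transition follows from a general theorem that bounds the entanglement in terms of dark Floquet modes. The proof uses no replica limit or weak-coupling approximation.

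## I. Introduction

Unitary evolution builds up entanglement, while local measurements remove it. Their competition can produce a measurement-induced phase transition (MIPT), at which the entanglement entropy $S(\ell)$ of quantum trajectories changes its scaling with the subsystem size [1,2].

Free fermions are special in this respect, since monitoring destroys their volume law [3,4]. In one dimension, with conserved charge, the nonlinear sigma model (NLSM) predicts an area law at every measurement rate [5,6]. Transitions have been found upon giving up charge conservation [7] or the short range of hopping [8].

Whether a periodic drive can restore the transition has been debated. Chatterjee and Modak reported numerical evidence that it does [9]. Chakrabarty, Mirlin, and Poboiko reexamined the same model, a chain with two-step hopping and uniform monitoring, and found that the drive only renormalizes the NLSM coupling [10]. They concluded that there is no transition, and left open which other protocols might change the universality class.

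A separate line of work concerns nodes, i.e., momenta at which the quasiparticle decay rate vanishes. Wang, Fang, and Ren showed that nodes can persist over a range of parameters and make the averaged transport superdiffusive, with an exponent set by their order [11]. Closest to the present paper, Poboiko *et al.* obtained $S\propto\ell^{1/3}$ from an NLSM and simulations at an isolated nodal point of a model with two-site measurements [12]. They also noted that monitoring only even sites produces a node. For a single particle, nearly dark modes emerging at a critical measurement period were studied in Ref. [13].

In this work, we use the nodal mechanism of Refs. [11,12] to answer the question left open in Ref. [10]. We prove lower and upper bounds on the Born-averaged entropy for general periodic protocols. We then construct nearest-neighbor drives that create nodes of arbitrarily high order above a sharp threshold. To our knowledge, this gives the first proof of an MIPT for one-dimensional charge-conserving free fermions with short-range dynamics. The power law holds in an entire phase, and its exponent can be brought arbitrarily close to the volume-law value.

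The paper is organized as follows. Section II defines the model. Section III presents the general theorem and derives the lower bounds. Section IV applies it to the drives, and Sec. V summarizes the results and their limitations. The remaining steps of the proofs are given in the Appendices.

## II. Microscopic model

We consider a ring of $L$ unit cells with $p$ sites each. The cell containing site $x$ is denoted by $X_x$. The Hamiltonian is $\mathcal H(t)=\sum_{xy}h_{xy}(t)c_x^\dagger c_y$, and the state obeys the stochastic Schrödinger equation [14]

$$
d|\Psi\rangle=\Big[-i\mathcal H\,dt+\sum_x\Big(\delta n_x\,d\xi_x-\frac{\gamma_x(t)}2\,\delta n_x^2\,dt\Big)\Big]|\Psi\rangle . \tag{1}
$$

Here $\delta n_x=n_x-\langle n_x\rangle$ and $\overline{d\xi_xd\xi_y}=\gamma_x\delta_{xy}dt$. A *protocol* consists of a finite-range $h(t)$ and rates $\gamma_x(t)\ge0$. Both are bounded, piecewise continuous, $T$-periodic, and invariant under translation by one cell.

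The evolution starts from a uniformly random occupation-number state. The overbar averages over this state and over trajectories. By a *steady state* we mean any limit point, at fixed $L$ and $N\to\infty$, of the distribution of the state at times $nT$ averaged over $n\le N$. Such limits exist by compactness. They are invariant under translations and under evolution by one period, since the evolution depends continuously on the initial state.

Our main example is the chain

$$
\mathcal H(t)=J(t)\sum_x\big(e^{i(-1)^x\varphi(t)}c^\dagger_{x+1}c_x+\text{H.c.}\big). \tag{2}
$$

The first half-period begins with a hopping stage, in which $J(t)=J$ and the detectors are off. It ends with a readout stage of duration $\tau'$, in which $J(t)=0$ and the even sites are monitored at rate $\gamma$. The second half-period is the first one translated by one site: $\varphi\to-\varphi$, and the odd sites are read out. All sites are thus monitored equally on average.

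The hopping stage follows one of these sequences:

- $\mathsf S_1$: the phase is $\varphi=0$ for a time $\tau$.
- $\mathsf S_2$: the phases are $0,\ \pi/2,\ 0$ for times $\tau/2,\ \tau,\ \tau/2$.
- $\mathsf S_{3m}$, for $m=2,6,\dots$: the sequence $\mathsf S_m$ is applied three times, with $2\pi/3$ added to the phases of the middle copy.

The control parameter is the pulse area $\theta=J\tau$. For $\mathsf S_1$ with $\tau'=\tau$, the Hamiltonian is that of Refs. [9,10] at asymmetry $\epsilon=J$. The other sequences are composite pulses borrowed from magnetic resonance [15,16].

We also consider a ladder in which only the Hamiltonian depends on time. Each site of the chain (2) has a partner site $d_x$. Only the partners are monitored, at a constant rate $\gamma$. The readout stage then consists in switching on a hopping $J_\perp\neq0$ along the even (respectively, odd) rungs.

## III. Analytical treatment

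Below, $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The symbols $c,C$ denote positive constants that depend only on the protocol.

### A. Physical observables

The state remains a Slater determinant, so $G_{xy}=\langle c_y^\dagger c_x\rangle$ is a projector. We write $\sigma=2G-1$, with $\sigma^2=1$. For $-L/2<r\le L/2$, define

$$
w_r=\frac1L\sum_{X_x-X_y=r}\overline{|G_{xy}|^2},
$$

where the difference is taken modulo $L$. The density correlation function and the mean charge variance of a block of $\ell\le L/2$ cells are

$$
\mathcal C(q)=\sum_rw_r(1-\cos qr),\qquad \mathcal C_2(\ell)=\sum_rw_r\min(|r|,\ell). \tag{3}
$$

An eigenvalue $z$ of $G$ restricted to the block contributes $-z\ln z-(1-z)\ln(1-z)$ to the entropy. This lies between $2y$ and $2y\ln(e/y)$, where $y=z(1-z)$. By concavity, the mean entropy obeys

$$
2\mathcal C_2\le S\le2\mathcal C_2\ln(ep\ell/\mathcal C_2). \tag{4}
$$

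We will also use the nondecreasing function $\mathcal D(Q)=\sum_rw_r\min(1,Q^2r^2)$. Termwise comparison gives $\mathcal C(q)\le2\mathcal D(Q)$ for $|q|\le Q$, and

$$
\mathcal C_2(\ell)\ge\ell\,\mathcal D(1/\ell),\qquad \mathcal C_2(\ell)\ge\frac12\int_{1/\ell}^\infty\frac{\mathcal D(Q)}{Q^2}\,dQ . \tag{5}
$$

### B. Dark Floquet modes and the main theorem

Let $\Gamma=\operatorname{diag}(\gamma_x)$. The damped single-particle propagator is the contraction defined by

$$
\partial_tV(t,s)=\big(-ih-\tfrac12\Gamma\big)V(t,s),\qquad V(s,s)=1. \tag{6}
$$

We write $V=V(T,0)$. Its $p\times p$ Bloch blocks $V_k$ are analytic in $k$.

A momentum $k_j$ is a *node* if $V_{k_j}$ has an eigenvalue of modulus one. We call the nodes *regular* if there are finitely many and each has exactly one such eigenvalue, counted with algebraic multiplicity. This eigenvalue then continues analytically [17], with

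$$
\lambda_k=|\lambda_k|e^{-i\omega(k)},\qquad 1-|\lambda_k|^2\asymp|k-k_j|^{2m_j}. \tag{7}
$$

The positive integer $m_j$ is the *order* of the node. Nodes of the largest order $m$ are called *leading*.

**Theorem.** *For sufficiently large $\ell$ and all $L\ge L_0(\ell)$, every steady state satisfies the following.*

1. *If there are no nodes, then $S(\ell)\le C\ln^2\ell$.*
2. *If nodes exist and are regular, then $c\ln\ell\le S(\ell)\le C\ell^{1-1/(2m)}\ln\ell$.*
3. *If, in addition, $m\ge2$ and $\omega''\ne0$ at each leading node, then $S(\ell)\ge c\,\ell^{1-1/m}$.*

### C. Upper bounds

Let $\chi_j$ be the normalized undamped eigenvector at $k_j$. Since $V_{k_j}$ is a contraction, $\chi_j$ is also a left eigenvector. Near a regular node, therefore,

$$
V_k^n=\lambda_k^n\big[\chi_j\chi_j^\dagger+O(k-k_j)\big]+O(\rho^n),\qquad\rho<1. \tag{8}
$$

Away from the nodes, $V_k^n=O(\rho^n)$ uniformly in $k$.

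Define the survival function $\mathcal P(t)=L^{-1}\sup_s\|V(s+t,s)\|_2^2$. It decays exponentially if there are no nodes. For regular nodes, summation over $k$ gives

$$
\mathcal P(t)\le C\big[(1+t/T)^{-\alpha}+L^{-1}\big],\qquad\alpha=\frac1{2m}. \tag{9}
$$

In Appendix B we prove that, for $q\ne0$,

$$
\mathcal C(q)\le4v|q|\int_0^\infty e^{-v|q|t}\,\mathcal P(t)\,dt, \tag{10}
$$

where $v>0$ is an upper bound on $\sum_y|h_{xy}||X_x-X_y|$. Hence $\mathcal C(q)\le C|q|$ without nodes, and $\mathcal C(q)\le C|q|^\alpha$ with regular nodes. Inserting these bounds into

$$
\mathcal C_2(\ell)=\frac1L\sum_{q\neq0}\mathcal C(q)\frac{\sin^2(q\ell/2)}{\sin^2(q/2)}
$$

gives $\mathcal C_2\le C\ln\ell$ and $\mathcal C_2\le C\ell^{1-\alpha}$, respectively. Equation (4) then yields both upper bounds of the theorem.

### D. Lower bounds

Throughout this subsection, $\delta$ is small and $L$ is large depending on $\delta$. Momenta are multiples of $2\pi/L$.

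Let $I_\delta$ be the set of momenta within $\delta$ of a leading node, so that $|I_\delta|\asymp L\delta$. For $k$ near $k_j$ and $k'$ near $k_{j'}$, define

$$
\Sigma(k,k')=\langle k,\chi_j|\sigma|k',\chi_{j'}\rangle,\qquad\Sigma^q(k,k')=\Sigma(k+q,k'+q).
$$

For a constant $K\ge1$, we use the norm

$$
\|F\|_*^2=\frac1{|I_\delta|}\sum_{k\in I_\delta}\ \sum_{k'\in I_{K\delta}}\overline{|F(k,k')|^2}.
$$

Appendix C establishes two properties of the slow modes. First, a finite fraction of their correlations is with other slow modes: for a suitable $K$,

$$
\|\Sigma\|_*\ge\tfrac12 . \tag{11}
$$

Second, they evolve freely for a finite fraction of their lifetime. There is $\eta'>0$ such that, for $|q|\le\delta$ and $n\le n_*=\lfloor\eta'\delta^{-2m}\rfloor$,

$$
\big\|\Sigma^q_{nT}-e^{-in[\omega(k+q)-\omega(k'+q)]}\,\Sigma^q_0\big\|_*\le\tfrac1{16}. \tag{12}
$$

Subscripts indicate time. The constants $K$ and $\eta'$ do not depend on $\delta$ or $L$.

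We now show that these properties are incompatible with weak entanglement. The entries of $\Sigma^q-\Sigma$ are matrix elements of $e^{-iqX}\sigma e^{iqX}-\sigma$, whose mean squared Hilbert–Schmidt norm equals $8L\,\mathcal C(q)$. Thus, for $|q|\le Q$,

$$
\|\Sigma^q-\Sigma\|_*\le\Delta,\qquad\Delta^2\equiv\frac{16L\,\mathcal D(Q)}{|I_\delta|}. \tag{13}
$$

On the other hand, the Born rule implies (Appendix A) that every nonrandom matrix $O$ satisfies

$$
\overline{|\operatorname{Tr}O\sigma|^2}\le\|O\|_2^2 . \tag{14}
$$

Average $\Sigma^q$ over the $N_Q\ge QL/4$ momenta with $|q|\le Q$. The result is within $\Delta$ of $\Sigma$. Each of its entries has the form $\operatorname{Tr}O\sigma$ with $\|O\|_2^2=1/N_Q$. Consequently, if a nonrandom set $\mathcal R$ of pairs contains at most $N_{\mathcal R}$ values of $k'$ for each $k$, then

$$
\|\mathbb 1_{\mathcal R}\Sigma\|_*\le\Delta+\sqrt{N_{\mathcal R}/N_Q}. \tag{15}
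$$

*Logarithmic bound.* Let $\mathcal R$ contain all pairs, so that $N_{\mathcal R}\le CKL\delta$. Set $Q=K'\delta$, with $K'$ so large that the square root in Eq. (15) is at most $1/4$. Equation (11) then gives $\Delta\ge1/4$, i.e., $\mathcal D(Q)\ge cQ$.

We apply this at the finitely many dyadic $Q$ between $1/\ell$ and a small constant. Monotonicity of $\mathcal D$ and Eqs. (4) and (5) give $S\ge c\ln\ell$. This completes part 2.

*Power-law bound.* Now assume the hypotheses of part 3, and set $Q=K'\delta^m$ with a new constant $K'$. Since $m\ge2$, we have $Q\le\delta$ for small $\delta$. Fix $q\in[Q/2,Q]$ and define

$$
\Omega(k,k')=\omega(k+q)-\omega(k)-\omega(k'+q)+\omega(k').
$$

Use Eq. (12) for the shifts $0$ and $q$, and Eq. (13) at the times $0$ and $nT$. The triangle inequality gives

$$
\|(1-e^{-in\Omega})\Sigma\|_*\le2\Delta+\tfrac18,\qquad n\le n_* . \tag{16}
$$

Let $\mathcal R$ be the set of pairs with $|\Omega|<2\pi/n_*$. For small $\delta$ we have $|\Omega|\le CQ\le\pi$, so that, outside $\mathcal R$,

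$$
\frac1{n_*}\sum_{n=1}^{n_*}|1-e^{-in\Omega}|^2\ge2-\frac{2}{n_*|\sin(\Omega/2)|}\ge1 .
$$

Averaging the square of Eq. (16) over $n$ therefore yields $\|\mathbb 1_{\mathcal R^c}\Sigma\|_*\le2\Delta+1/8$.

The curvature assumption makes $\mathcal R$ small. Near each leading node, $\partial_{k'}\Omega$ has a fixed sign and modulus at least $cQ$. Hence $N_{\mathcal R}\le CL/(Qn_*)$, and

$$
\frac{N_{\mathcal R}}{N_Q}\le\frac{C}{Q^2n_*}\le\frac1{64}
$$

for sufficiently large $K'$. By Eq. (15), $\|\mathbb 1_{\mathcal R}\Sigma\|_*\le\Delta+1/8$.

Adding the two parts and using Eq. (11), we find $1/2\le3\Delta+1/4$. Thus $\Delta\ge1/12$, and

$$
\mathcal D(Q)\ge c\,\delta\ge c'Q^{1/m}. \tag{17}
$$

Taking $Q=1/\ell$ in Eqs. (4) and (5) proves part 3. ∎

## IV. Drive-induced transition

### A. Floquet operator

In the basis of even and odd sublattices, and after a $k$-dependent diagonal gauge transformation, the hopping stage of Eq. (2) has

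$$
h_k=2J\cos(k/2)\,(\hat\tau_x\cos\varphi+\hat\tau_y\sin\varphi),
$$

where $\hat\tau_{x,y}$ are Pauli matrices. Put $\beta=2\theta\cos(k/2)$. Each sequence produces a unitary

$$
W=\begin{pmatrix}a&-b^*\\ b&a\end{pmatrix},\qquad a\in\mathbb R .
$$

For $\mathsf S_1$, we have $a=\cos\beta$ and $b=-i\sin\beta$. For $\mathsf S_2$,

$$
W=e^{-i\beta\hat\tau_x/2}e^{-i\beta\hat\tau_y}e^{-i\beta\hat\tau_x/2}=\cos\beta\,e^{-i\beta\hat\tau_x}-i\sin\beta\,\hat\tau_y,
$$

so that $a=\cos^2\beta$ and $b=\sin\beta\,(1-i\cos\beta)$.

In the step $\mathsf S_m\to\mathsf S_{3m}$, the middle factor has $b$ replaced by $be^{2\pi i/3}$. Multiplying the three matrices gives $a\to a^3$ and $b\to b\,(a^2+e^{i\pi/3})$. For $m=2,6,18,\dots$ it follows that

$$
a=\cos^m\beta,\qquad\arg b=\text{const}-\arctan(\cos\beta)+O(\cos^4\beta), \tag{18}
$$

where the second relation holds near a zero of $\cos\beta$.

We treat the chain and the ladder together. In the ladder, $W$ is extended by a scalar damping factor on the partner sites. The even readout stage acts as $\Lambda=1\oplus\Lambda'$, with the identity on the odd chain sublattice and $\|\Lambda'\|=\zeta<1$ on its complement.

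For the chain, $\zeta=e^{-\gamma\tau'/2}$. For the ladder, a solution of constant norm must vanish on the partner sites throughout the stage. The rung hopping then forces it to vanish on the even chain sites, so again $\zeta<1$.

The two half-periods differ by an exchange of sublattices. Hence $V_k=M^2$, with $M=\hat\tau_x\Lambda W$.

### B. Nodes

Let $e$ be the unit vector on the even chain sublattice. Suppose $M\psi=\mu\psi$, with $\psi=\psi_ee+\psi_\perp$ normalized and $\mu\ne0$. Denote by $z$ the component of $W\psi$ on which $\Lambda'$ acts. Then

$$
1-|\mu|^2\ge(1-\zeta^2)\|z\|^2,\qquad|\mu|\,\|\psi_\perp\|\le\|z\|,\qquad|a\psi_e|\le\|z\|+\|\psi_\perp\|. \tag{19}
$$

If $|\mu|=1$, these inequalities force $z=0$, $\psi\propto e$, and $a=0$.

Conversely, decompose $M$ into blocks along $e$ and its complement. The diagonal entry on $e$ is $b$, the off-diagonal blocks are $O(a)$, and the remaining block has norm at most $\zeta$. Each zero of $a$ is therefore a regular node, near which $\mu=b+O(a^2)$. Together with $|b|^2=1-a^2$ and Eq. (19), this gives, for $\lambda_k=\mu^2$,

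$$
1-|\lambda_k|^2\asymp a^2=\cos^{2m}\!\big[2\theta\cos(k/2)\big]. \tag{20}
$$

Nodes thus exist if and only if $\theta\ge\pi/4$. Their order equals the index $m$ of the sequence. The one exception is the node at $k=0$, which occurs when $\theta$ is an odd multiple of $\pi/4$ and has order $2m$.

For $m\ge2$, Eq. (18) gives $\omega=\text{const}+2\arctan(\cos\beta)+O(\cos^4\beta)$. Since $\beta''=-\beta/4$, every node has

$$
|\omega''|=\beta/2\ge\pi/4 . \tag{21}
$$

The hypotheses of part 3 therefore hold for all $\theta\ge\pi/4$.

### C. Phase diagram

For all $\gamma,\tau'>0$, we arrive at the following bounds:

| Pulse area | Sequence $\mathsf S_1$ | Sequences $\mathsf S_m$, $m=2,6,18,\dots$ |
|---|---|---|
| $\theta\le\theta_0$ (chain) | $S\le C$ | $S\le C$ |
| $\theta<\pi/4$ | $S\le C\ln^2\ell$ | $S\le C\ln^2\ell$ |
| $\theta\ge\pi/4$ | $S\ge c\ln\ell$ | $S\ge c\,\ell^{1-1/m}$ |

The last two rows follow from the theorem and hold for both the chain and the ladder. The first row is proved in Appendix D, with $\theta_0>0$ depending on $m$ and $\gamma\tau'$.

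For the composite drives, the power-law phase begins exactly at $\theta_c=\pi/4$. The first column shows that the Hamiltonian of Refs. [9,10], without any phase modulation, already has an MIPT once the readout alternates between the sublattices.

## V. Summary and perspectives

We have proved that a periodic short-range drive can induce an entanglement transition in one-dimensional free fermions with conserved charge. It takes place when dark Floquet modes appear. Along individual trajectories, the modes near a node become entangled with one another, and their dispersion spreads this entanglement over long distances. Since $m$ can be arbitrarily large, no single exponent below one bounds the entropy for all the protocols considered here.

There is no conflict with Ref. [10]. Uniform monitoring gives $\|V\|=e^{-\gamma T/2}$, so that model has no nodes and falls under part 1 of the theorem. Our results show that the absence of a transition does not follow from locality, symmetry, and a nonzero average monitoring rate on every site.

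Three questions remain open. For $\theta_0<\theta<\pi/4$ we have proved only the bound $C\ln^2\ell$, although the NLSM suggests an area law. In the power-law phase we have confined the exponent to the interval $[1-1/m,\,1-1/(2m)]$, with $m$ the leading order, but have not determined it. Finally, disorder or an overlap of the hopping and readout stages should remove the nodes and cut off the power law at a large scale. We have not analyzed this crossover.

## Appendix A: Exact identities

Let $P_x$ be the projector on site $x$. Itô's formula and Wick's theorem turn Eq. (1) into

$$
d\sigma=\Big(-i[h,\sigma]-\tfrac12\{\Gamma,\sigma\}+\Gamma\operatorname{diag}\sigma\Big)dt+\sum_x(P_x-\sigma P_x\sigma)\,d\xi_x . \tag{A1}
$$

For $\hat O=\sum O_{xy}c_x^\dagger c_y$, we have $\langle\hat O\rangle=\frac12\operatorname{Tr}O(1+\sigma)$ and

$$
\tfrac12\langle\{\hat O,\hat O'\}\rangle=\langle\hat O\rangle\langle\hat O'\rangle+\tfrac14\operatorname{Tr}(OO'-O\sigma O'\sigma).
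$$

The averaged density matrix starts proportional to the identity and remains so, because the jump operators are Hermitian. Thus $\overline\sigma=0$, and the average of the last expression equals its value at $\sigma=0$. This gives

$$
\overline{\operatorname{Tr}(O\sigma)\operatorname{Tr}(O'\sigma)}=\overline{\operatorname{Tr}(O\sigma O'\sigma)}. \tag{A2}
$$

Setting $O'=O^\dagger$ and using the unitarity of $\sigma$ proves Eq. (14).

Now let $O_s$ be nonrandom and Hermitian, and suppose that

$$
\dot O+i[h,O]-\tfrac12\{\Gamma,O\}+\Gamma\operatorname{diag}O=\sum_x\gamma_x\kappa_xP_x \tag{A3}
$$

for some real $\kappa_x(s)$. Put $u_x=(\sigma O\sigma)_{xx}$. Equation (A1) gives

$$
d\operatorname{Tr}O\sigma=\sum_x\big[\gamma_x\kappa_x\sigma_{xx}\,ds+(O_{xx}-u_x)\,d\xi_x\big].
$$

Applying Itô's formula and Eq. (A2) with $O'=P_x$, we obtain

$$
\frac d{ds}\overline{(\operatorname{Tr}O\sigma)^2}=\sum_x\gamma_x\,\overline{2\kappa_xu_x+(O_{xx}-u_x)^2}. \tag{A4}
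$$

In particular, $O_s=V(t,s)^\dagger O_tV(t,s)$ satisfies Eq. (A3) with $\kappa_x=O_{xx}$. In this case,

$$
\frac d{ds}\overline{(\operatorname{Tr}O\sigma)^2}=\sum_x\gamma_x\big(O_{xx}^2+\overline{u_x^2}\big)\equiv\mathcal B[O]. \tag{A5}
$$

## Appendix B: Bound on the density correlation function

The idea is that of linear filtering [18]: the conditional variance cannot exceed the error of an estimate linear in the measurement record. We implement it directly through Eq. (A4).

Let $f=\cos qX$ or $\sin qX$, and put $\nu=v|q|$, so that $\|[h,f]\|\le\nu$. On $0\le s\le t$, with $t$ a multiple of $T$, define

$$
Y_s=e^{-\nu(t-s)}\big(\nu f+i[h,f]\big),\qquad Z_s=\int_s^tV(s',s)^\dagger Y_{s'}V(s',s)\,ds' .
$$

Then $O_s=e^{-\nu(t-s)}f+Z_s$ satisfies $O_t=f$ and Eq. (A3) with $\kappa_x=Z_{xx}$.

By Eq. (A2), $F=\operatorname{Tr}O^2-\overline{(\operatorname{Tr}O\sigma)^2}$ is four times the mean conditional variance of $\hat O$. Equations (A3) and (A4) give

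$$
\dot F=2\sum_{x\ne y}\gamma_x|Z_{xy}|^2+\sum_x\gamma_x\,\overline{2Z_{xx}(O_{xx}-u_x)-(O_{xx}-u_x)^2}\le2\operatorname{Tr}\Gamma Z^2 .
$$

We also have $\partial_s\|Z\|_2^2=2\operatorname{Tr}\Gamma Z^2-2\operatorname{Tr}ZY$ and $Z_t=0$, as well as $F_0\le2e^{-2\nu t}\|f\|_2^2+2\|Z_0\|_2^2$. Hence

$$
F_t\le2e^{-2\nu t}\|f\|_2^2+4\int_0^t\operatorname{Tr}Z_sY_s\,ds .
$$

Now use $\|Y_s\|\le2\nu e^{-\nu(t-s)}$ and $|\operatorname{Tr}(YV^\dagger Y'V)|\le\|Y\|\|Y'\|\|V\|_2^2$. The integral is then at most $2\nu L\int_0^\infty e^{-\nu t'}\mathcal P(t')\,dt'$.

In a steady state, the two choices of $f$ give values of $F_t$ that add up to $4L\,\mathcal C(q)$. Letting $t\to\infty$ proves Eq. (10).

## Appendix C: Dynamics of the slow modes

Near each leading node, choose normalized left eigenvectors $\chi_k$ of $V_k$, smooth in $k$ and equal to $\chi_j$ at $k_j$. Let $A$ be the orthogonal projector on the states $|k,\chi_k\rangle$ with $k\in I_\delta$. We claim that, in a steady state with $n\delta^{2m}\le1$ and large $L$,

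$$
\overline{\big\|A\big(\sigma_{nT}-V^n\sigma_0V^{\dagger n}\big)\big\|_2^2}\le CL\delta\,(n\delta^{2m})^{1/4}. \tag{C1}
$$

Put $t=nT$ and $V_s=V(t,s)$. By Eq. (A1), the matrix inside the norm equals

$$
\int_0^tAV_s\Gamma(\operatorname{diag}\sigma_s)V_s^\dagger\,ds+\sum_x\int_0^tAV_s(P_x-\sigma_sP_x\sigma_s)V_s^\dagger\,d\xi_x . \tag{C2}
$$

Introduce the positive matrices $O_s=V_s^\dagger AV_s$ and $O'_s=V_s^\dagger V_s$, with the corresponding $u_x$ and $u'_x$. For integer $l$,

$$
O_{t-lT}=\sum_{k\in I_\delta}|\lambda_k|^{2l}\,|k,\chi_k\rangle\langle k,\chi_k|,\qquad1-|\lambda_k|^{2l}\le Cl\delta^{2m}. \tag{C3}
$$

*Drift term.* Apply Eq. (14) to each entry of the first integrand in Eq. (C2). Its mean squared norm is at most $\sum_x\gamma_x^2O_{xx}O'_{xx}$. By translation invariance, this is at most $L^{-1}\operatorname{Tr}(\Gamma O)\operatorname{Tr}(\Gamma O')$.

Since $\operatorname{Tr}\Gamma O=\partial_s\operatorname{Tr}O$, and likewise for $O'$, the Minkowski and Cauchy–Schwarz inequalities bound the mean squared norm of the integral by

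$$
L^{-1}\operatorname{Tr}(O_t-O_0)\operatorname{Tr}(O'_t-O'_0)\le CL\delta\cdot n\delta^{2m}.
$$

*Noise term.* The second integrand is a difference of two rank-one matrices, with squared norms $O_{xx}O'_{xx}$ and $u_xu'_x$. By the Itô isometry and Cauchy–Schwarz, a time interval $\mathcal T$ contributes at most

$$
2\Big(\int_{\mathcal T}\mathcal B[O]\,ds\Big)^{1/2}\Big(\int_{\mathcal T}\mathcal B[O']\,ds\Big)^{1/2}.
$$

Both factors are controlled by Eq. (A5). The matrices $\sigma_t$ and $\sigma_{t-lT}$ have the same distribution. Factoring the difference of squares and using Eqs. (14) and (C3), we get

$$
\int_{t-lT}^t\mathcal B[O]\,ds\le\|O_t-O_{t-lT}\|_2\,\|O_t+O_{t-lT}\|_2\le CLl\delta^{2m+1}.
$$

For the other factor, $0\le O'\le1$ and Eq. (9) give

$$
\int_0^{t-lT}\mathcal B[O']\,ds\le\|O'_{t-lT}\|_2^2\le L\,\mathcal P(lT)\le CL(1+l)^{-\alpha}.
$$

Divide $[0,t]$ into the intervals $2^i-1\le(t-s)/T\le2^{i+1}-1$, truncating the last one. The noise term is then at most

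$$
CL\delta^{m+1/2}\sum_{2^i\le n}2^{i(1-\alpha)/2}\le CL\delta\,(n\delta^{2m})^{(1-\alpha)/2}.
$$

Since $\alpha\le1/2$, this proves Eq. (C1).

*Proof of Eq. (11).* Let $B$ project on the states $|k,\chi_j\rangle$ with $k\in I_{K\delta}$, and take $n=\lfloor\eta\delta^{-2m}\rfloor$ with $0<\eta\le1$. Equation (C1) gives

$$
\overline{\|A\sigma(1-B)\|_2^2}\le C\eta^{1/4}L\delta+2\|(1-B)V^n\|_2^2 .
$$

By Eq. (8),

$$
\frac{\|(1-B)V^n\|_2^2}{L\delta}\le C\Big[\int_{K-1}^\infty e^{-c\eta y^{2m}}dy+K^3\delta^2+\sum_{m_j<m}\frac{n^{-1/(2m_j)}}{\delta}+\frac{\rho^{2n}}\delta\Big].
$$

The four terms come from the leading nodes outside $I_{K\delta}$, the momenta inside it, the other nodes, and the rapidly decaying modes. The last three vanish as $\delta\to0$.

Choose first $\eta$ small and then $K$ large. For all small $\delta$, this makes $\overline{\|A\sigma(1-B)\|_2^2}\le|I_\delta|/2$. Since $\|A\sigma\|_2^2=|I_\delta|$, we obtain $\overline{\|A\sigma B\|_2^2}\ge|I_\delta|/2$. Replacing $\chi_k$ by $\chi_j$ in $A$ changes the normalized norm by $O(\delta)$, which proves Eq. (11).

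*Proof of Eq. (12).* Let $\tilde\Sigma(k,k')=\langle k,\chi_k|\sigma|k',\chi_{k'}\rangle$, and take $\eta'\le(2K)^{-2m}$. Equation (C1), with $2K\delta$ in place of $\delta$, gives for $n\le n_*$

$$
\sum_{k,k'\in I_{2K\delta}}\overline{\big|\tilde\Sigma_{nT}-(\lambda_k\lambda_{k'}^*)^n\tilde\Sigma_0\big|^2}\le C_K\,\eta'^{1/4}L\delta .
$$

Because $\sum|\tilde\Sigma_0|^2\le|I_{2K\delta}|$, replacing $\lambda_k$ by $e^{-i\omega(k)}$ introduces a squared error of at most $C_K\eta'^2L\delta$. Replacing $\tilde\Sigma$ by $\Sigma$ introduces one of at most $C_K\delta^2L\delta$.

For $|q|\le\delta$, all shifted pairs in Eq. (12) lie in $I_{2K\delta}\times I_{2K\delta}$. Choosing $\eta'$ and then $\delta$ small completes the proof.

## Appendix D: Area law at small pulse area

We use a Peierls-type expansion. Fix $\varepsilon=2^{-12}$, and define $\Gamma_0$ and $\Theta_0$ by $e^{-\Gamma_0/2}=\varepsilon$ and $e^{4\Theta_0}-1=\varepsilon^2$. Put

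$$
n_0=\lceil\Gamma_0/(\gamma\tau')\rceil,\qquad\theta_0=\Theta_0/(4mn_0).
$$

Divide an evolution of at least $n_0$ periods into layers of between $n_0$ and $2n_0$ periods. For $\theta\le\theta_0$, every layer has $\int\gamma_x\,dt\ge\Gamma_0$ on each site and $\int|J(t)|\,dt\le\Theta_0$.

In the linear form of Eq. (1) [14], the unnormalized state is

$$
|\tilde\Psi\rangle=\mathrm T\exp\int\Big[-i\mathcal H\,dt+\sum_xn_x\big(\sqrt{\gamma_x}\,dW_x-\gamma_x\,dt\big)\Big]|\Psi_0\rangle .
$$

The $W_x$ are independent Wiener processes under a reference expectation $\mathbb E_0$, and the Born weight is $\|\tilde\Psi\|^2$. For a fixed initial occupation state and $x\ne y$, therefore,

$$
\overline{|G_{xy}|}=\mathbb E_0\big|\langle\tilde\Psi|c_y^\dagger c_x|\tilde\Psi\rangle\big| .
$$

Expand the ket and the bra in powers of $\mathcal H$. This gives a sum over pairs of occupation histories $n_z(s)$ and $n'_z(s)$.

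A *box* is a site together with a layer. Call it *bad* if a hop touches it in either history, or if the two histories differ in it. Let $\mathcal K$ be the nearest-neighbor cluster of bad boxes that contains $x$ in the last layer.

No hop crosses the boundary of $\mathcal K$, and the histories agree initially and in all adjacent boxes. By charge conservation, the final values of $n_z-n'_z$ sum to zero over the last layer of $\mathcal K$. They are nonzero only at $x$ and $y$. Hence $\mathcal K$ also contains $y$ in the last layer, and $|\mathcal K|\ge|x-y|$.

Now fix $\mathcal K$, and fix both histories on it and on the adjacent boxes. All other hops are unconstrained and can be resummed. This produces two vectors, each obtained from $\Psi_0$ by a monitored evolution outside the fixed boxes, interrupted by projectors and single hops of norm at most one. Each has mean squared norm at most one. By Cauchy–Schwarz, their matrix element of $c_y^\dagger c_x$ has mean modulus at most one.

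The measurement factors in the fixed boxes are positive and independent of these vectors. In each box, their mean is $\exp[-\frac12\int\gamma_z(n_z-n'_z)^2ds]\le1$.

It remains to sum over the fixed data:

- The occupations at the beginning of the fixed boxes allow at most $4^{|\mathcal K|}\,2^{4|\mathcal K|}$ choices.
- The set of bonds in $\mathcal K$ that carry hops allows at most $2^{|\mathcal K|}$ choices.
- Each such bond touches two boxes. Summing over hop times, directions, and the two histories gives it a weight of at most $e^{4\Theta_0}-1=\varepsilon^2$.
- In every other box of $\mathcal K$, the histories differ throughout, which gives a factor of at most $\varepsilon$.

A cluster thus contributes at most $(128\varepsilon)^{|\mathcal K|}$. There are at most $16^N$ clusters of $N$ boxes containing a given box, since each is traced by a walk of fewer than $2N$ steps. Therefore

$$
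\overline{|G_{xy}|}\le\sum_{N\ge|x-y|}(2^{11}\varepsilon)^N=2^{1-|x-y|}. \tag{D1}
$$

The bound is uniform in time, so it holds in every steady state.

Finally, an eigenvalue $z$ of the restricted matrix $G$ contributes at most $3\sqrt{z(1-z)}$ to the entropy. The numbers $\sqrt{z(1-z)}$ are the singular values of the part of $G$ that connects the block to its complement. Their sum is at most the sum of the moduli of its entries. Equation (D1) then gives $S(\ell)\le C$. ∎
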